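\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\1}{{\bf 1}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\G}{{\rm G}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Uu}{{\cal U}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\NI}{\noindent}
\newcommand{\proof}[1]{\noindent{\bf Proof#1:\ }}
\newcommand{\QED}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Short positive paths and the Cayley transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

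A path of symplectic matrices is positive if it solves a linear
Hamiltonian system with positive definite coefficient matrix. It is short
if, after leaving the identity, it never again has the eigenvalue $1$.
The main theorem of Lalonde and McDuff~\cite{LM} makes three assertions
about short positive paths in $\Sp(2n)$. It identifies their endpoints,
it says that they can be prolonged to end at an elliptic matrix, and it
says that those with an elliptic endpoint form a connected space. In this
paper we prove the first two assertions, in all dimensions, by elementary
linear algebra. The third cannot be proved as stated: {\em it is false
for every $n\ge2$}, and we give an explicit counterexample. We prove it
for $n=1$, and in all dimensions for paths whose eigenvalues avoid the
positive real axis.

\subsection*{Main results}

Let $J$ be the $2n\times2n$ block diagonal matrix whose blocks are all
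equal to
$$
J_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
$$
and let $\G=\Sp(2n,\R)=\{A:A^TJA=J\}$. We write $P>0$ when $P$ is
symmetric and positive definite. A smooth path $\{A_t\}$ in $\G$ is
{\bf positive} if $\dot A_t=JP_tA_t$ with $P_t>0$ for all $t$. Paths are
parametrized by $[0,1]$, after a rescaling of time if necessary.

As in~\cite{LM}, we let $\Ss_1\subset\G$ consist of the matrices having
$1$ as an eigenvalue, and $\Uu\subset\G$ of the elliptic matrices, that
is, those which are diagonalizable over $\C$ with eigenvalues of modulus
$1$. A path with $A_0=\1$ is {\bf short} if $A_t\notin\Ss_1$ for $t>0$.
We call it {\bf very short} if $A_t$ has no eigenvalue in $[1,\infty)$
for $t>0$. Eigenvalues are always counted with algebraic multiplicity.

\begin{theorem}\label{thm:main} Let $n\ge1$.
\begin{description}
\item[(i)] The endpoints of short positive paths are exactly the matrices
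in $\G-\Ss_1$ with an even number of eigenvalues in $(1,\infty)$.
\item[(ii)] Every short positive path is an initial segment of a short
positive path which ends in $\Uu$.
\item[(iii)] The very short positive paths which end in $\Uu$ form a
path-connected space. When $n=1$, every short positive path is very
short.
\end{description}
\end{theorem}

Parts (i) and (ii) are parts (i) and (ii) of~\cite[Theorem~1.2]{LM}.
Part (iii) of that theorem asserts connectedness with ``short'' in place
of ``very short''. The next result shows that some restriction is
unavoidable.

\begin{theorem}\label{thm:counter}
If $n\ge2$, the space of short positive paths which end in $\Uu$ is not
path-connected.
\end{theorem}

The choice of topology plays no role here. The homotopies we construct
are continuous in the $C^\infty$-topology, while those we rule out need
only be continuous in the $C^0$-topology.

The motion of eigenvalues on the unit circle along a positive path is the
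subject of Krein's theory, for which see Ekeland~\cite{EK}. Lalonde and
McDuff follow the eigenvalues off the circle as well. They stratify the
space of conjugacy classes of $\Sp(2)$ and $\Sp(4)$, determine how a
generic positive path crosses each wall, lift paths and homotopies back
to the group, and then indicate how to treat higher dimensions.
Slimowitz~\cite{SL} and Wang--Zhou~\cite{WZ} developed this method
further in their work on positive loops. We know of no earlier proof of
(i) and (ii) by a different method.

Our proofs need no Krein theory, no symplectic normal forms and no
stratification. We use instead the Cayley transform, which identifies
$\G-\Ss_1$ with the set of symmetric matrices $S$ such that $S+J$ is
invertible, and turns positive paths into increasing ones. This device is
classical; see de Gosson--de Gosson~\cite{DG} for its use in index
theory. It amounts to viewing the graph of $A$ in an affine chart of a
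Lagrangian Grassmannian, where the monotonicity of positive paths is well
known: see Arnold~\cite{AR} and Robbin--Salamon~\cite{RS}.

Three observations then give the results. First, every $S$ with
$\det(S+J)>0$ lies on an increasing {\em straight line} along which this
determinant never vanishes. Its two halves give (i) and (ii). Second,
increasing paths form a convex set, and they become very short when
multiplied by a small constant. This gives (iii). Third, a short positive
path ending in $\Uu$ determines a loop of invertible matrices $S+J$, and
when $n\ge2$ this loop can be essential in $\GL^+(2n,\R)$. This gives
Theorem~\ref{thm:counter}.

In the last section we deduce that, for $n\ge2$, homotopic positive loops
need not be homotopic through positive loops. This answers a question
of~\cite{LM} in the negative, contrary to statements in~\cite{SL,WZ}.

\section{Basic facts}

\subsection{The Cayley transform}

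We use three sets of real symmetric $2n\times2n$ matrices:
\begin{align*}
\Om&=\{S: S+J\mbox{ is invertible}\},\\
\Om_0&=\{S: JS\mbox{ has no eigenvalue in }[1,\infty)\},\\
\Ee&=\{S: JS\mbox{ is diagonalizable over $\C$, with spectrum in }i\R\}.
\end{align*}
Since $J(S+J)=JS-\1$, we have $\Ee\subset\Om_0\subset\Om$. Both $\Ee$ and
$\Om_0$ are star-shaped about $0$, and $\Om_0$ contains every $S$ of
operator norm less than $1$. Moreover $\Ee$ contains all definite
matrices, because for $S>0$ the matrix $JS$ is similar to the
skew-symmetric matrix $S^{1/2}JS^{1/2}$.

The {\bf Cayley transform} $S$ of $A\in\G-\Ss_1$ is defined by either of
the equivalent formulas
\begin{equation}\label{eq:cayley}
S+J=2J(\1-A)^{-1},\qquad A=\1-2(S+J)^{-1}J.
\end{equation}
For example, the transform of $e^{\theta J}$ is $-\cot(\theta/2)\,\1$.

\begin{lemma}\label{le:cayley}
\begin{description}
\item[(i)] The map $A\mapsto S$ is a diffeomorphism from $\G-\Ss_1$ onto
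$\Om$.
\item[(ii)] A path in $\G-\Ss_1$ is positive if and only if $\dot S_t>0$
for all $t$.
\item[(iii)] $S\in\Ee$ if and only if $A\in\Uu$; $S\in\Om_0$ if and only
if $A$ has no eigenvalue in $[1,\infty)$; and $S$ is singular if and only
if $A$ has the eigenvalue $-1$.
\item[(iv)] $\det(S+J)>0$ if and only if $A$ has an even number of
eigenvalues in $(1,\infty)$.
\end{description}
\end{lemma}

\proof{} (i) The formulas (\ref{eq:cayley}) match the real matrices $A$
for which $\1-A$ is invertible with the real matrices $S$ for which $S+J$
is invertible. They give $S=J(\1+A)(\1-A)^{-1}$, and hence
$$
(\1-A)^T(S-S^T)(\1-A)=2(J-A^TJA).
$$
So $S$ is symmetric exactly when $A$ is symplectic.

\NI(ii) Write $\dot A=JPA$ and put $R=A(\1-A)^{-1}=(A^{-1}-\1)^{-1}$.
Since $(A^T)^{-1}=JAJ^{-1}$, we have $R^T=J(\1-A)^{-1}J$. Therefore
$$
\dot S=2J(\1-A)^{-1}JPA(\1-A)^{-1}=2R^TPR,
$$
and $R$ is invertible.

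\NI(iii) We have $JS=(A+\1)(A-\1)^{-1}$. The involution
$\la\mapsto(\la+1)/(\la-1)$ takes $S^1-\{1\}$ onto $i\R$, preserves
$(1,\infty)$, and sends $-1$ to $0$.

\NI(iv) We have $\det(S+J)=4^n/\prod(1-\la)$, where $\la$ runs over the
eigenvalues of $A$. The non-real ones occur in conjugate pairs and do not
affect the sign. \QED

\subsection{Increasing paths}

Let $\Mm$ be the set of smooth paths $\{S_t\}_{t\in(0,1]}$ of symmetric
matrices such that $\dot S_t>0$ and such that $tS_t$ extends smoothly to
$t=0$ with a negative definite value. This set is convex. It is preserved
by multiplication by a positive number and by addition of a constant
symmetric matrix. Each of its elements is negative definite for small $t$.

\begin{lemma}\label{le:short}
The Cayley transform identifies the short positive paths with the
elements of $\Mm$ which lie in $\Om$, and the very short positive paths
with those which lie in $\Om_0$.
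\end{lemma}

\proof{} By Lemma~\ref{le:cayley}, only the behavior at $t=0$ needs to be
checked. If $\{A_t\}$ is short and positive, then $\1-A_t=tB_t$, where
$B_t$ is smooth and $B_0=-JP_0$. Thus $tS_t=2JB_t^{-1}-tJ$ is smooth, and
its value at $0$ is $-2JP_0^{-1}J^T<0$. Conversely, suppose that $tS_t$
is smooth with value $-Q<0$ at $0$. Then
\begin{equation}\label{eq:start}
A_t=\1-2t\,(tS_t+tJ)^{-1}J
\end{equation}
is smooth at $0$, with $A_0=\1$ and $\dot A_0=J(2J^TQ^{-1}J)$. \QED

Formula (\ref{eq:start}) also shows that a line segment in $\Mm$, all of
whose paths lie in $\Om$, gives a smooth homotopy of short positive paths.

\section{Straight lines and the positive cone}

Recall that $X^TMX$ is said to be {\bf congruent} to $M$ when $X$ is real
and invertible.

\begin{lemma}\label{le:congr}
Let $M$ be a real $2n\times2n$ matrix with positive determinant and
invertible skew-symmetric part. Then $M$ is congruent to a matrix without
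real eigenvalues.
\end{lemma}

\proof{} Write $M=S+K$, with $S$ symmetric and $K$ skew-symmetric. Both
hypotheses are invariant under congruence. We use induction on $n$.

If $n=1$, we may assume after a rotation that $S=\diag(a,b)$ and
$K=kJ_0$, where $k\ne0$ and $ab+k^2>0$. Congruence by $\diag(r,1/r)$
gives a matrix whose characteristic polynomial has discriminant
$(ar^2-br^{-2})^2-4k^2$. The infimum of this expression over $r>0$ is
$\max(-4ab,0)-4k^2$, which is negative.

Now let $n\ge2$, and regard $M,S,K$ as bilinear forms. The Gram
determinant of $M$ on a pair of vectors $v,w$ is
$$
D(v,w)=S(v,v)S(w,w)-S(v,w)^2+K(v,w)^2.
$$
This is positive for some pair. Indeed, if $S$ is nonsingular, it is
definite on some plane because $2n\ge4$, and we take a basis of that
plane. If $S$ is singular, we take $v\ne0$ in its kernel and $w$ with
$K(v,w)\ne0$. Put $L=K^{-1}M^T$. Since $K(v,w)$ and $K(Lv,Lw)$ are
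nonzero polynomials in $(v,w)$, we may perturb the pair so that
$$
D(v,w)>0,\qquad K(v,w)\ne0,\qquad K(Lv,Lw)\ne0.
$$

Let $V$ be the span of $v,w$ and let $W=\{x:M(v,x)=M(w,x)=0\}$. Since
$D(v,w)\ne0$, we have $\R^{2n}=V\oplus W$. In a basis adapted to this
splitting the form $M$ is block triangular, with diagonal blocks $M|_V$
and $M|_W$. As $M$ and $M|_V$ have positive determinant, so does $M|_W$.
The form $K$ is nondegenerate on $V$. It is also nondegenerate on $W$:
the identity $M(v,x)=K(x,Lv)$ shows that $W$ is the $K$-orthogonal
complement of the span of $Lv,Lw$, on which $K$ is nondegenerate. By
induction, we can choose bases of $V$ and $W$ in which neither diagonal
block has a real eigenvalue. \QED

\begin{prop}\label{prop:line}
Let $S$ be symmetric with $\det(S+J)>0$. Then there is $P>0$ such that
$S'+sP\in\Om$ for all $s\in\R$ and all symmetric $S'$ in some
neighborhood of $S$.
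\end{prop}

\proof{} Choose an invertible $X$ such that $X^T(S+J)X$ has no real
eigenvalue. The same then holds for $X^T(S'+J)X$ when $S'$ is near $S$.
With $P=(XX^T)^{-1}$, the matrix
$$
X^T(S'+sP+J)X=X^T(S'+J)X+s\1
$$
is therefore invertible for every real $s$. \QED

\section{Proof of the main results}

From now on we use Lemmas~\ref{le:cayley} and~\ref{le:short} to pass
freely between a path $\{A_t\}$ and its transform $\{S_t\}$.

\subsection{Endpoints, extensions and homotopies}

\proof{ of Theorem~\ref{thm:main}} (i) We must show that the transforms
of the endpoints are the matrices $S$ with $\det(S+J)>0$. This determinant
is positive on the star-shaped set $\Om_0$, since $\det J=1$. Along a
short positive path it never vanishes, and $S_t\in\Om_0$ for small $t$.
Hence it is positive at the endpoint. Conversely, if $\det(S+J)>0$, take
$P$ as in Proposition~\ref{prop:line}. Then
$$
S_t=S+(1-1/t)P
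$$
belongs to $\Mm$, lies in $\Om$ and ends at $S$.
\medskip

\NI(ii) Let $\{S_t\}$ be the given path. By (i), we may choose $P$ for
$S_1$ as in Proposition~\ref{prop:line}. Prolong $S_t$ smoothly to
$(0,1+\eta]$, with $\eta>0$ so small that $\dot S_t>0$ and
$S_t+sP\in\Om$ for all $t\in[1,1+\eta]$ and $s\in\R$. Let $f$ be a smooth
nondecreasing function which vanishes for $t\le1$. Then $S_t+f(t)P$
defines a short positive extension of the given path. If $f(1+\eta)$ is
large, its endpoint is positive definite and so lies in $\Ee$.
\medskip

\NI(iii) We first claim that for each $S\in\Ee$ there is $P>0$ such that
$S+sP\in\Ee$ for all $s\in\R$. The corresponding $A\in\Uu$ is similar
over $\R$ to an orthogonal matrix, so $A^TPA=P$ for some $P>0$. Then
$AJP=AJA^TPA=JPA$. Thus $JP$ commutes with $A$, and hence with $JS$.
Both $JP$ and $JS$ are diagonalizable with imaginary spectrum, so the
same is true of $JS+sJP$. This proves the claim. On enlarging $P$ by a
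scalar factor, we may also assume that $S+P>0$.

Now let $\{S^0_t\},\{S^1_t\}\in\Mm$ lie in $\Om_0$ and end in $\Ee$, and
choose such matrices $P^0,P^1$ for their endpoints. Let $\{S^\mu_t\}$,
$\mu\in[0,1]$, run along the polygonal line in $\Mm$ with successive
vertices
$$
S^0_t,\qquad S^0_t+P^0,\qquad S^1_t+P^1,\qquad S^1_t.
$$
All these paths end in $\Ee$: on the outer edges this follows from the
claim, and on the middle edge the endpoints are positive definite.

There are $\de,C>0$ such that $S^\mu_t<0$ for $t\le\de$ and
$\|S^\mu_t\|\le C$ for $t\ge\de$, for all $\mu$, since it suffices to
arrange this at the four vertices. Fix $\eps\in(0,1)$ with $\eps C<1$.
Then every path $\{\eps S^\mu_t\}$ lies in $\Om_0$ and ends in $\Ee$.
The required homotopy scales $S^0_t$ down to $\eps S^0_t$, follows the
paths $\eps S^\mu_t$, and scales $\eps S^1_t$ up to $S^1_t$. The first and
last steps are allowed because $\Om_0$ and $\Ee$ are star-shaped.

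Finally, let $n=1$. A $2\times2$ matrix of determinant $1$ has at most
one eigenvalue in $(1,\infty)$. Applying (i) to the initial segments of a
short positive path, we see that its matrices have none. \QED

\subsection{The counterexample}\label{ss:counter}

We need two standard facts. The determinant induces an isomorphism
$\pi_1(\GL(2,\C))\cong\Z$, and a full rotation of one coordinate plane is
a noncontractible loop in $\GL^+(m,\R)$ for every $m\ge2$.

Consider a short positive path which ends in $\Uu$, and choose $\de$ so
that $S_t<0$ on $(0,\de]$. Form the loop in $\Om$ which goes along a line
segment from $0$ to $S_\de$, follows $S_t$ up to $t=1$, and returns along
a line segment to $0$. (Both segments lie in $\Ee$.) Adding $J$, we get a
loop of invertible matrices based at $J$. We denote its class by
$$
\nu\in\pi_1(\GL^+(2n,\R)).
$$
The possible values of $\de$ form an interval, so $\nu$ does not depend
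on $\de$.

\begin{lemma}\label{le:nu}
The class $\nu$ is constant in any continuous family
$\{A^\mu_t\}$, $\mu\in[0,1]$, of short positive paths ending in $\Uu$.
It is trivial for very short paths.
\end{lemma}

\proof{} By uniform continuity, there is $\de>0$ such that no $A^\mu_t$
with $t\le\de$ has the eigenvalue $-1$. For each $\mu$, the matrix
$S^\mu_t$ is then nonsingular on $(0,\de]$ and negative definite for
small $t$, hence negative definite on all of $(0,\de]$. With this common
$\de$, the loops depend continuously on $\mu$. For a very short path, the
loop of symmetric matrices lies in the star-shaped set $\Om_0$ and
contracts there. \QED

\proof{ of Theorem~\ref{thm:counter}} The positive path
$\{e^{tJ}\}_{t\in[0,1]}$ is very short and ends in $\Uu$. It therefore
suffices to find a path for which $\nu$ is nontrivial.

Suppose first that $n=2$. Identify $\R^4=\R^2\oplus\R^2$ with $\C^2$ by
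$(x,y)\mapsto x+iy$. Under this identification $J$ is {\em not}
multiplication by $i$; it is the complex linear map with matrix $J_0$.
Hermitian matrices act on $\R^4$ as symmetric matrices with the same
eigenvalues. For $u\in\R$ put
$$
H(u)=\begin{pmatrix}2u+2&iu\\-iu&2u-2\end{pmatrix}.
$$
The derivative $dH/du$ is constant, with eigenvalues $1$ and $3$. Since
$H(u)$ has trace $4u$ and determinant $3u^2-4$, it is negative definite
for $u\le-2$ and positive definite for $u\ge2$. Further,
\begin{equation}\label{eq:det}
{\det}_\C\bigl(\eps H(u)+J_0\bigr)=1+\eps^2(3u^2-4)-2i\eps u.
\end{equation}
For $\eps=1$ this equals $3u^2-3-2iu$, which never vanishes. Hence
$H(u)\in\Om$ for all $u$, and
$$
S_t=H(3-1/t),\qquad 0<t\le1,
$$
defines a short positive path ending in $\Uu$.

We compute $\nu$ with $\de=1/5$, which corresponds to $u=-2$. The loop
lies in $\GL(2,\C)$. On its two line segments we have $|u|=2$, and the
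real part of (\ref{eq:det}) is positive whenever $|u|\ge2$. On the
remaining part, the determinant $3u^2-3-2iu$ meets the negative real axis
exactly once, at $u=0$, and crosses it transversally. So the determinant
winds once around the origin. The loop is thus freely homotopic in
$\GL(2,\C)$ to $\diag(e^{\pm i\theta},1)$, $0\le\theta\le2\pi$. This is a
full rotation of one plane in $\R^4$, and so $\nu$ is nontrivial.

When $n>2$, replace $H(u)$ by $H(u)\oplus u\1$ on
$\R^4\oplus\R^{2n-4}$. The loop of symmetric matrices in the second block
consists of scalar matrices, and contracts among them. We again obtain a
full rotation of one plane. \QED

\begin{remark}\rm (i) In the example with $n=2$, the eigenvalues of $JS$
are $iu\pm2\sqrt{1-u^2}$ and their conjugates. Thus a quadruplet of
eigenvalues of $A_t$ leaves the unit circle at $u=-1$, passes through
$3,3,\frac13,\frac13$ at $u=0$, and returns to the circle at $u=1$.
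\medskip

\NI(ii) The homotopies in~\cite[\S4]{LM} are built in the space of
conjugacy classes and then lifted. The following variation shows why
$\nu$ is missed there. Replace the entries $\pm iu$ of $H(u)$ by
$\pm iz$, where $z=-\sqrt{u^2+\eta^2}$ and $\eta>0$ is small. The new
path is still positive. It is very short, because the imaginary part of
(\ref{eq:det}) becomes $-2\eps z$, which is nonzero for $0<\eps\le1$.
As $\eta\to0$, it tends to $H(u)$ for $u\le0$ and to $\overline{H(u)}$
for $u\ge0$. But complex conjugation is an orthogonal symplectic map of
$\R^4$. So, in the space of conjugacy classes, our example is a limit of
very short positive paths.
\medskip

\NI(iii) Every loop in $\G-\Ss_1$ contracts in $\G$
(see Salamon--Zehnder~\cite{SZ}). There is no conflict with this fact:
$\nu$ only obstructs contraction inside $\G-\Ss_1$.
\medskip

\NI(iv) We have not determined the number of path components when
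$n\ge2$. Nor have we examined whether the application to Hofer's geometry
described in~\cite[\S5.2]{LM} needs more than Theorem~\ref{thm:main}.
\end{remark}

\section{Positive loops}

The {\bf positive fundamental group} $\pi_{1,{\rm pos}}\G$ of~\cite{LM}
consists of the positive loops at $\1$, taken up to smooth homotopy
through positive loops. Lalonde and McDuff asked whether it injects into
$\pi_1(\G)$. Injectivity is asserted for $n=2$
in~\cite[Theorem~4.1]{SL} and for all $n$ in~\cite[Theorem~A]{WZ}.
Closing up our example shows that it fails for $n\ge2$.

We use one known fact, a special case of the crossing formula for the
Maslov index in~\cite{RS}: the class of a positive loop in
$\pi_1(\G)\cong\Z$ is
$$
\frac12\sum_{0\le t<1}\dim\ker(\1-A_t).
$$

\begin{prop}
For $n\ge2$, the map $\pi_{1,{\rm pos}}\G\to\pi_1(\G)$ is not injective.
\end{prop}

\proof{} Put $u=-\cot\pi t$, and let $A^0_t$ and $A^1_t$ have the Cayley
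transforms $u\1$ and $H(u)\oplus u\1$ respectively. Thus
$A^0_t=e^{2\pi tJ}$. Formula (\ref{eq:start}) applies on both sides of
$t=0$, so these are smooth positive loops of period $1$. Each equals $\1$
at $t=0$ and avoids $\Ss_1$ for $0<t<1$. Hence both have class $n$ in
$\pi_1(\G)$.

Suppose that they are joined by a smooth family $\{A^\mu_t\}$ of positive
loops. Right translations preserve positivity, so we may assume that
$A^\mu_0=\1$ for all $\mu$. The proof of Lemma~\ref{le:short} and
compactness give a small $\de>0$ such that, for all $\mu$ and
$0<|t|\le\de$, we have $A^\mu_t\notin\Ss_1$ and $tS^\mu_t<0$. In
particular $S^\mu_{1-\de}>0$.

Let $I$ be the set of $\mu\in[0,1]$ for which $A^\mu_t\notin\Ss_1$ on
$[\de,1-\de]$. This set is open and contains $0$. For $\mu\in I$ and $t$
in this interval we have
$$
S^\mu_\de\le S^\mu_t\le S^\mu_{1-\de}.
$$
Thus $S^\mu_t$ is uniformly bounded, and by (\ref{eq:cayley}) so is
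$(\1-A^\mu_t)^{-1}$. It follows that $I$ is closed, and hence that
$I=[0,1]$.

The restrictions of the loops to $[0,1-\de]$ therefore form a continuous
family of short positive paths ending in $\Uu$. For $\mu=0$ the path is
very short. For $\mu=1$ it has nontrivial $\nu$, since the calculation in
\S\ref{ss:counter} applies to any final value $u\ge2$. This contradicts
Lemma~\ref{le:nu}. \QED

\end{document}
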